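\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\X}{{\bigcirc}}
\newcommand{\G}{{\square}}
\newcommand{\U}{\mathbin{\mathcal U}}
\newcommand{\AX}{\mathsf{AX}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\inp}{\mathtt{in}}
\newcommand{\outp}{\mathtt{out}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Loop}{\mathrm{Loop}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Down}{\mathrm{Down}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\pspace}{\textsc{Pspace}}
\newcommand{\expspace}{\textsc{Expspace}}
\newcommand{\sP}{\#\textsc{P}}
\newcommand{\soPS}{\#_o\textsc{Pspace}}
\newcommand{\sPS}{\#\textsc{Pspace}}
\newcommand{\sET}{\#\textsc{Exptime}}
\newcommand{\sES}{\#\textsc{Expspace}}
\newcommand{\sTET}{\#\textsc{2Exptime}}

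\begin{document}

\title{Tight Bounds for Counting Models of Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We close the two gaps that Torfah and Zimmermann left in the complexity of
counting bounded models of Linear-time Temporal Logic (LTL). Counting
tree-models whose height is given in binary is $\sES$-complete; the previous
upper bound was $\sTET$. The same holds for CTL, CTL$^*$, and the modal
$\mu$-calculus, already with one input and one output proposition. Counting
transition systems whose size is given in unary is complete for $\sP$ with a
$\pspace$ oracle; the previous lower bound was $\sP$. Finally, the tree-models
of any fixed LTL formula can be counted with a number of arithmetic operations
that is polynomial in the height.
\end{abstract}

\section{Introduction}

\emph{Model counting} refines the question whether a specification can be met
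by asking in how many ways it can be met. For Linear-time Temporal Logic
(LTL)~\cite{Pnueli77}, the problem was introduced by Finkbeiner and
Torfah~\cite{FT14}. As in bounded synthesis~\cite{FS13}, the input consists of a
formula~$\varphi$ and a bound~$k$, and only models of size~$k$ are considered.

Three kinds of models have been studied. \emph{Word-models} are lassos and
represent single executions of a system. \emph{Tree-models} are trees of
height~$k$ whose leaves have back-edges to their ancestors. They branch on the
inputs of a reactive system and are labeled by its outputs, so their number
measures the freedom that $\varphi$ leaves to an implementation.
\emph{Graph-models} are arbitrary transition systems with $k$~states. For
safety specifications, Finkbeiner and Torfah gave algorithms that count word-
and tree-models.

Torfah and Zimmermann~\cite{TZ18} classified the counting problems for full
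LTL, using classes defined by the number of accepting runs of nondeterministic
machines. There are six problems, as the bound can be unary or binary, and they
obtained completeness results for four of them. For tree-models and binary
bounds, they proved $\sES$-hardness and membership in $\sTET$, and posed the
exact complexity as an open problem. For graph-models and unary bounds, they
proved $\sP$-hardness and membership in $\soPS$, i.e., $\sP$ with a $\pspace$
oracle. Both gaps appear in the 2014 version of their work and remain in the
journal version.

Here, we close both gaps (see Table~\ref{tab}). Our main result is that
counting tree-models for binary bounds is $\sES$-complete. The new upper bound
holds for every logic with an exponential translation into alternating parity
automata, including CTL$^*$ and the modal $\mu$-calculus. We also give a new
proof of the lower bound. It needs only complete trees, one input and one
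output proposition, and an invariant built from next-operators, and it applies
to CTL as well. For graph-models and unary bounds, we prove
$\soPS$-completeness, again with two propositions.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & unary bound & binary bound\\
\midrule
word-models  & $\sP$ \cite{TZ18} & $\sPS$ \cite{TZ18}\\
tree-models  & $\sET$ \cite{TZ18} & $\sES$ (Theorem~\ref{thm:main})\\
graph-models & $\soPS$ (Theorem~\ref{thm:graph}) & $\sET$ \cite{TZ18}\\
\bottomrule
\end{tabular}
\medskip
\caption{Counting models of LTL. Each problem is complete for the class shown.}
\label{tab}
\end{table}

The obstacle to the upper bound, as explained in~\cite{TZ18}, is that a
tree-model is too large to be stored in exponential space. It has to be guessed
and verified piece by piece, and each model must yield exactly one accepting
run. Depth-first guessing was recently used by Ghosh and
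Schwarzentruber~\cite{GS26} to count trees without back-edges for a modal logic
without fixed points. With back-edges, an infinite path may run through
subtrees that have long been discarded. We overcome this by guessing, along with
the tree, a certificate for the model checking game that is short, locally
checkable, and \emph{unique}. Unique certificates for parity games go back to
Jurdzi\'nski's proof that these games are in
$\textsc{UP}\cap\textsc{coUP}$~\cite{Jur98}. His discounted values would need
doubly-exponentially many bits per vertex in our setting. We keep his weights,
but use the energy progress measures of Brim et al.~\cite{Brim11}, which need
only exponentially many. Energy values of games without cycles of weight zero
are well studied (see, e.g.,~\cite{Ohl21}), and we include a proof of the facts
we need.

Torfah and Zimmermann also point out that their algorithms for full LTL
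enumerate all trees, unlike the algorithms of~\cite{FT14} for safety formulas.
We show that enumeration can be avoided for full LTL. For every fixed formula,
polynomially many arithmetic operations in~$k$ suffice.

\section{Preliminaries}

Let $\AP$ be the disjoint union of finite sets $I$ of inputs and $O$ of
outputs, and let $\Upsilon=2^I$. Unless we fix them, $I$ and $O$ are part of the
problem instance. A \emph{transition system} $\mathcal S=(S,s_0,\tau,o)$ has a
finite state set~$S$, an initial state~$s_0$, transitions
$\tau\colon S\times\Upsilon\to S$, and labels $o\colon S\to 2^O$. An input
sequence $e_0e_1\cdots$ induces the path with $s_{j+1}=\tau(s_j,e_j)$ and the
\emph{trace} $(o(s_0)\cup e_0)(o(s_1)\cup e_1)\cdots$.

We write $\X$, $\U$, and $\G$ for the LTL operators next, until, and globally.
The system $\mathcal S$ is a \emph{model} of an LTL formula if all its traces
satisfy the formula. Formulas of CTL, CTL$^*$, and the $\mu$-calculus are
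evaluated on the Kripke structure with vertices $(s,e)\in S\times\Upsilon$,
labels $o(s)\cup e$, and edges from $(s,e)$ to all $(\tau(s,e),e')$. Here,
$\mathcal S$ is a model if the formula holds at every vertex~$(s_0,e)$.

A \emph{$k$-tree} is a transition system whose states, called nodes, form a
prefix-closed subset of $\Upsilon^*$ with maximal length~$k$ and whose initial
state is the root~$\varepsilon$. Every node~$v$ is either an inner node, with
$\tau(v,e)=ve$ for all~$e$, or a leaf. In the latter case each $\tau(v,e)$ is an
ancestor of~$v$, and these transitions are called \emph{back-edges}. A node
counts as its own ancestor. A $k$-tree is \emph{complete} if all leaves have
depth~$k$. A \emph{$k$-tree-model} of $\varphi$ is a $k$-tree that is a model
of~$\varphi$. Naming the nodes by their addresses selects one tree from each
isomorphism class, so we count the same objects as~\cite{TZ18}.

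A \emph{$k$-graph-model} of $\varphi$ is a model with exactly $k$~states. We
count these up to isomorphism. For our result it does not matter whether all
states are required to be reachable.

A \emph{parity game} is a finite directed graph without dead ends in which each
vertex~$v$ has an owner in $\{0,1\}$ and a priority~$\Omega(v)\in\mathbb N$. The
owner of the current vertex chooses the next one. Player~$\sigma$ wins a play if
the largest priority seen infinitely often has parity~$\sigma$. The vertices are
partitioned into two winning regions, and each player has a positional strategy
that wins from every vertex of her region~\cite{EJ91}.

An \emph{alternating parity automaton} $\mathcal A$ has a finite state set~$Q$,
an initial state~$q_\iota$, an owner and a priority in $\{0,\dots,|Q|\}$ for
each state, and a nonempty set
$\delta(q,a)\subseteq Q\times(\Upsilon\cup\{\varepsilon\})$ for all $q\in Q$ and
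$a\subseteq O$. Its size $|\mathcal A|$ is that of explicit lists of $\Upsilon$
and~$\delta$. The parity game $\mathcal S\times\mathcal A$ has the vertex set
$S\times Q$, with owners and priorities taken from~$Q$. It has an edge from
$(s,q)$ to $(\tau(s,e),q')$ for each $(q',e)\in\delta(q,o(s))$, where
$\tau(s,\varepsilon)=s$. The automaton \emph{accepts} $\mathcal S$ if Player~$0$
wins from $(s_0,q_\iota)$.

\begin{proposition}[\cite{VW94,KVW00,Wilke01}]\label{prop:aut}
From a formula $\varphi$ of LTL, CTL, CTL$^*$, or the modal $\mu$-calculus, one
can construct, in time exponential in $|\varphi|+|\AP|$, an alternating parity
automaton that accepts exactly the models of~$\varphi$.
\end{proposition}

For LTL, take a nondeterministic B\"uchi automaton for $\neg\varphi$ with a
total transition relation. Player~$1$ chooses the inputs and the transitions,
accepting states get priority~$1$, and the others get priority~$0$. For the
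branching-time logics, the cited automata are brought into our format by storing
the current input in the state and using $\varepsilon$-moves for Boolean
connectives.

\section{Counting Complexity Classes}

We follow the notation of~\cite{TZ18}. All runs of our Turing machines halt. A
function~$f$ belongs to $\sP$~\cite{Valiant79}, $\sPS$, $\sET$, $\sES$, or
$\sTET$ if $f(w)$ is the number of accepting runs on~$w$ of a nondeterministic
machine that works in polynomial time, polynomial space, exponential time,
exponential space, or doubly-exponential time, respectively. The class $\soPS$
is defined in the same way by polynomial time machines with an oracle
in~$\pspace$. Hardness always refers to parsimonious reductions, i.e., $f'$
reduces to~$f$ if $f'=f\circ r$ for a polynomial time computable function~$r$.

\begin{proposition}\label{prop:classes}
Let $f\in\sES$. Then $\{w\mid f(w)>0\}$ is in $\expspace$, and $f$ is computable
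by a deterministic machine with exponential work space and a write-only output
tape, and hence in doubly-exponential time.
\end{proposition}

The first claim is Savitch's theorem~\cite{Savitch70}. The second follows by
padding from Ladner's theorem that the functions in $\sPS$ are computable with
polynomial work space~\cite{Ladner89}.

\section{Counting Tree-Models}

In this section, we first determine the complexity of counting tree-models for
binary bounds. Then, we consider the cost of counting when only the bound
varies.

Our hardness proof passes through a game in the style of corridor
tilings~\cite{Chlebus86}, whose winning strategies unfold a run by Savitch's
recursion~\cite{Savitch70}. A tree-model encodes such a strategy, and its
back-edges compare positions that are exponentially far apart. Since a formula
only sees the unfolding of a tree, some care is needed to make the encoding
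unique.

For the upper bound, we use that every edge of a $k$-tree leads to a child or an
ancestor. A depth-first traversal can therefore check any condition that relates
a node to its successors, while storing only the current branch and the children
of its nodes. It remains to express model checking by such conditions in a way
that admits exactly one solution.

\subsection{The Case of Binary Encodings}

\begin{theorem}\label{thm:main}
For each of LTL, CTL, CTL$^*$, and the modal $\mu$-calculus, computing the
number of $k$-tree-models of~$\varphi$ from a formula~$\varphi$ and a binary
bound~$k$ is $\sES$-complete.

Hardness holds for all fixed nonempty sets $I$ and $O$. For LTL, it holds for
formulas $\alpha\wedge\G\beta$ where $\X$ is the only temporal operator in
$\alpha$ and~$\beta$. All claims remain true if only complete trees are counted.
\end{theorem}

\subsubsection{The lower bound.}
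A \emph{strip game} is given by powers of two $L<K$, written in binary, a window
length~$m$, and a Boolean formula $P(t,W,W')$ over the bits of a number $t<K$
and of two words $W,W'\in\{0,1\}^m$. A play is a word
$y_0\cdots y_{K-1}\in\{0,1\}^K$. Position~$t$ is \emph{universal} if it is a
positive multiple of~$L$. A \emph{strategy} is a nonempty prefix-closed set of
words of length at most~$K$ in which each word of length $t<K$ has both
one-letter extensions if $t$ is universal, and exactly one otherwise. Define
\[
W_t=y_{t-m+1}\cdots y_t
\qquad\text{and}\qquad
t^\uparrow=\begin{cases}t-L&\text{if }t\ge L,\\ t&\text{otherwise,}\end{cases}
\]
where $y_j=0$ for $j<0$. A strategy is \emph{winning} if
$P(t,W_t,W_{t^\uparrow})$ holds for each of its words $y_0\cdots y_t$.

\begin{lemma}\label{lem:strip}
For every $f\in\sES$ there is a constant $m$ such that, given $w$, one can
compute in polynomial time a strip game with window length~$m$ that has exactly
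$f(w)$ winning strategies.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be a one-tape exponential space machine with $f(w)$ accepting
runs on~$w$. We write its configurations as words of length $l=2^{p(|w|)}$, for
a polynomial~$p$, over a fixed alphabet~$\Gamma$. The letter under the head also
carries the state, and the first and last letter are end markers that are never
visited. Let $C_\iota$ be the initial configuration. We may assume that
$\mathcal M$ cleans up its tape deterministically before it accepts. Then there
is a single accepting configuration~$C_F$, which we declare to be its own only
successor.

As all runs halt, they have fewer than $|\Gamma|^l$ steps. Choose $R=2^r-1\ge1$
with $r$ polynomial in $|w|$ and $2^R\ge|\Gamma|^l$. Then $f(w)$ is the number
of sequences $C_0,\dots,C_{2^R}$ of successive configurations from $C_\iota$
to~$C_F$. As in the Cook--Levin theorem, there is a fixed set of \emph{legal}
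pairs in $\Gamma^3\times\Gamma^3$ such that a word $C'\in\Gamma^l$ is a
successor of a configuration~$C$ if and only if all pairs of aligned factors of
length three of $C$ and $C'$ are legal.

Fix a power of two $g$ and an injective code of $\{0,1\}\times\Gamma^3$ by $g$
bits, the first of which is the first component. Let $L=gl$, $K=(R+1)L$, and
$m=3g$. A play is divided into rows $0,\dots,R$, each consisting of $l$~cells of
$g$~bits. We impose the following conditions.
\begin{enumerate}
\item All cells hold codes, and all cells of row~$j$ have the same first
bit~$d_j$, where $d_0=0$. The other three components of row~$j$ spell words
$A_j,M_j,E_j\in\Gamma^l$.
\item $A_0=C_\iota$ and $E_0=C_F$.
\item For $j\ge1$, the pair $(A_j,E_j)$ is $(A_{j-1},M_{j-1})$ if $d_j=0$, and
$(M_{j-1},E_{j-1})$ if $d_j=1$.
\item $M_R=A_R$, and all pairs of aligned factors of length three of $A_R$
and~$E_R$ are legal.
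\end{enumerate}
These conditions only relate a cell to the two cells on its left and the cell
above it. We let $P$ check them when $t$ is the last position of a cell, and let
$P$ be true for all other~$t$. Row and column are bit fields of~$t$, and
$C_\iota$ and $C_F$ are blank except for $O(|w|+1)$ cells. Hence $P$ has
polynomial size.

The universal positions are those of the bits $d_1,\dots,d_R$ at the beginnings
of the rows. So a strategy labels the complete binary tree of height~$R$ with
rows. Associate the root with the interval $[0,2^R]$ and the children of a node
with the two halves of its interval. The labelings satisfying Conditions 1--3
and $M_R=A_R$ correspond bijectively to the sequences $C_0,\dots,C_{2^R}$ of
words in $\Gamma^l$ with $C_0=C_\iota$ and $C_{2^R}=C_F$. Namely, $A$ and $E$
are the words at the endpoints of a node's interval, and at an inner node $M$ is
the word at the midpoint. By induction along the sequence, the rest of
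Condition~4 says exactly that it consists of successive configurations.\qed
\end{proof}

\begin{lemma}\label{lem:encode}
Fix $m\ge 1$ and nonempty sets $I$ and $O$. From a strip game with window
length~$m$ one can compute in polynomial time a binary number~$k$, an LTL formula
of the form stated in Theorem~\ref{thm:main}, and a CTL formula, such that both
formulas have as many $k$-tree-models as the game has winning strategies. All
these models are complete.
\end{lemma}

\begin{proof}
Pick $\inp\in I$ and $\outp\in O$. A \emph{record} is a triple $r=(c,a,W)$ of a
\emph{clock} $c<K$, an \emph{anchor} $a<K$, and a window $W\in\{0,1\}^m$. Let
$z_1\cdots z_h$ be its $h=2\log_2K+m$ bits, where $z_h$ is the last bit of~$W$.
The \emph{block} of~$r$ is the word
\[
z_h\;0\;111\;0\;z_1\,0\;z_2\,0\;\cdots\;z_h\,0\;b,
\qquad\text{where $b=1$ if and only if $c=K-1$.}
\]
It has length $B=2h+7$. If the values of $\outp$ form a concatenation of blocks,
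then $\fm{Start}=\X^2\outp\wedge\X^3\outp\wedge\X^4\outp$ holds exactly at the
first positions of the blocks.

Let $u^0=\emptyset^B$ and $u^1=\emptyset^{B-1}\{\inp\}$, and partition
$\Upsilon^B$ into $D_0=\{u^0\}$, $D_1=\{u^1\}$, and the nonempty
remainder~$D_2$. For $u\in\Upsilon^B$, we define
$(c,a,W)\xrightarrow{u}(c',a',W')$ by three rules.
\begin{itemize}
\item \emph{Extend} applies if $a=c<K-1$ and either $u=u^0$, or $u=u^1$ and
$c+1$ is universal. It requires that $c'=a'=c+1$ and that $W'$ arises from~$W$
by dropping the first bit and appending a new one. The new bit must be~$j$ if
$c+1$ is universal and $u=u^j$. Otherwise it is unconstrained.
\item \emph{Copy} applies if $c<K-1$ and \emph{Extend} does not apply. It
requires $(c',a',W')=(c+1,a,W)$.
\item \emph{Jump} applies if $c=K-1$. It requires $c'=a^\uparrow$ and
$P(a,W,W')$.
\end{itemize}
A record is \emph{initial} if $c=a=0$ and $W\in0^{m-1}\{0,1\}$. A trace is
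\emph{good} if no output other than $\outp$ ever holds and the values of $\outp$
spell the blocks of records $r_0,r_1,\dots$ such that $r_0$ is initial and
$r_j\xrightarrow{u_j}r_{j+1}$ for all~$j$. Here, $u_j$ consists of the inputs
read during the block of~$r_j$.

\smallskip\noindent\emph{The formula.}
The rules can be written as polynomially many \emph{clauses} ``if $\gamma(r)$
and $u\in D$, then $\gamma'(r')$'', where $D\in\{D_0,D_1,D_2\}$ and
$\gamma,\gamma'$ are Boolean formulas of polynomial size. Indeed, every
prescribed bit of~$r'$ is a constant or is obtained from~$r$ by copying,
incrementing, or decrementing. The condition $P(a,W,W')$ is expressed by the
clauses ``if $c=K-1$ and $\neg P(a,W,V)$, then $W'\neq V$'' for the constantly
many $V\in\{0,1\}^m$ and all three sets~$D$.

We read $\gamma$ and $\gamma'$ as LTL formulas by substituting $\X^{4+2j}\outp$
for~$z_j$. Let $\fm{Block}$ say that the $B$ values of $\outp$ from the current
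position on form a block, and let $\fm{Init}$ say that its record is initial.
Both are Boolean combinations of the formulas $\X^j\outp$ with $j<B$. Let
$\fm{In}_D$ say that the $B$ inputs from the current position on lie in~$D$.
Then the good traces are exactly those that satisfy the polynomial-size formula
\begin{multline*}
\varphi=\fm{Start}\wedge\fm{Init}\wedge
\G\Big[\bigwedge_{p\in O\setminus\{\outp\}}\neg p\ \wedge\\
\Big(\fm{Start}\to\fm{Block}\wedge\X^B\fm{Start}\wedge
\bigwedge_{(\gamma,D,\gamma')}(\gamma\wedge\fm{In}_D\to\X^B\gamma')\Big)\Big].
\end{multline*}
Let $k=KB-1$, and consider a $k$-tree-model of~$\varphi$.

\smallskip\noindent\emph{The tree is complete.}
On a good trace, the first $K$ blocks have the clocks $0,\dots,K-1$. Hence
$\fm{End}=\outp\wedge\X\fm{Start}$ holds for the first time at position~$k$.
Suppose that some leaf has depth $d<k$. The path to this leaf, followed by a
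back-edge, visits the same node at some time $j\le d$ and at time $d+1\le k$.
Continue it with an arbitrary input sequence. Then $\fm{End}$ holds $k-d-1$
steps later. Applying the same input sequence already at time~$j$ yields a trace
on which $\fm{End}$ holds at position $j+k-d-1<k$, a contradiction.

\smallskip\noindent\emph{The labels encode a strategy.}
Call the nodes of depth $jB$ with $j<K$ \emph{block nodes}. By induction on~$j$,
all paths leaving a block node show the same block. Indeed, its record is
determined by the preceding record and inputs (or by being initial), except
possibly for~$z_h$, and $z_h$ is the label of the block node itself. So each
block node carries one record, and these records determine all labels.

Call a block node \emph{active} if its record has $a=c$. The active nodes are
those reached from the root by \emph{Extend} steps only. An active node with
clock $c<K-1$ is followed by two active nodes, with new bits $0$ and~$1$, if
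$c+1$ is universal. Otherwise it is followed by one active node, with an
unconstrained new bit. Thus, the sequences of bits~$z_h$ along the active nodes
form a strategy, and the active node of the word $y_0\cdots y_t$ carries the
window~$W_t$. All other records are fixed by \emph{Copy}. Hence the strategy
determines the labeling, and every strategy gives rise to a labeling that starts
with an initial record and obeys \emph{Extend} and \emph{Copy}.

\smallskip\noindent\emph{The back-edges check that the strategy is winning.}
A leaf ends the block of some record $(K-1,a,W)$. On its branch, the block nodes
with clock at most~$a$ are active, and $W=W_a$. By \emph{Jump}, each back-edge
of the leaf leads to an ancestor at which a block with clock $a^\uparrow$
begins. At an ancestor of depth~$d$, the formula $\fm{Start}$ holds only if $B$
divides~$d$, and then the clock is $d/B$. So the target must be the ancestor of
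depth $a^\uparrow B$. It carries the window $W_{a^\uparrow}$, and therefore
$P(a,W_a,W_{a^\uparrow})$ holds.

Every active node is the last active node on some branch: either its clock is
$K-1$, or we can leave it by a word in~$D_2$. Hence the strategy is winning, and
it determines the whole model.

Conversely, given a winning strategy, take the complete tree with the labels and
back-edges just described. Every path proceeds from block node to block node,
and each such passage obeys the rules. So all traces are good. This is the
desired bijection. The appendix rewrites $\varphi$ into a CTL formula with the
same $k$-tree-models.\qed
\end{proof}

\subsubsection{The upper bound.}
Consider a parity game with at most $n$~vertices and priorities in
$\{0,\dots,d\}$. For a player~$\sigma$, let
\[
\cost_\sigma(v)=
\begin{cases}
-n^{\Omega(v)}&\text{if $\Omega(v)$ has parity $\sigma$,}\\
+n^{\Omega(v)}&\text{otherwise.}
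\end{cases}
\]
The $\sigma$-cost of a path or cycle is the sum of the costs of its vertices. A
simple cycle has at most $n$~vertices, so its largest priority outweighs all
smaller ones together. This yields the following fact.
\begin{itemize}
\item[$(*)$] The $\sigma$-cost of a simple cycle is nonzero. It is negative if
and only if the largest priority on the cycle has parity~$\sigma$.
\end{itemize}
A \emph{certificate} assigns to each vertex~$v$ a player $\win(v)$ and a number
$\val(v)\in\{0,\dots,n^{d+1}\}$ such that the following holds for every~$v$,
where $\sigma=\win(v)$.
\begin{itemize}
\item[(C1)] If $\sigma$ owns~$v$, then some successor~$u$ of~$v$ has
$\win(u)=\sigma$. Otherwise, all successors do.
\item[(C2)] $\val(v)=\max\{0,\ \cost_\sigma(v)+x\}$. Here, $x$ is the minimum
(if $\sigma$ owns~$v$) or the maximum (otherwise) of $\val(u)$ over the
successors~$u$ of~$v$ with $\win(u)=\sigma$.
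\end{itemize}

\begin{lemma}\label{lem:cert}
The game has exactly one certificate. In it, $\win(v)$ is the player who wins
from~$v$.
\end{lemma}

\begin{proof}
\emph{Soundness.} Take any certificate. On $\win^{-1}(\sigma)$, let
Player~$\sigma$ always move to a successor that attains the minimum in~(C2).
By~(C1), the resulting plays stay in $\win^{-1}(\sigma)$. By~(C2), each of their
edges $(v,u)$ satisfies $\val(v)\ge\cost_\sigma(v)+\val(u)$. So no cycle of such
edges has positive $\sigma$-cost. If one of these plays were lost, then a vertex
of its largest recurring priority would lie on a simple cycle of such edges that
contains no larger priority. By $(*)$, this cycle would have positive cost.
Hence $\win$ names the winner everywhere.

\emph{Existence.} Let $\win$ name the winner. Then (C1) holds. Fix $\sigma$ and
a positional strategy that wins on her whole region, and let $H$ be the graph on
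this region whose edges are the moves consistent with the strategy. By $(*)$,
all simple cycles of~$H$ have negative $\sigma$-cost. Let $g(v)$ be the largest
$\sigma$-cost of a finite path in~$H$ from~$v$, where the empty path has
cost~$0$. Removing a cycle increases the cost, so $0\le g(v)\le n^{d+1}$. Also,
\[
g(v)=\max\big\{0,\ \cost_\sigma(v)+\max\{g(u)\mid (v,u)\text{ is an edge of }H\}\big\}.
\]
The right-hand side of (C2) defines a monotone operator~$F$ on the functions
from the region to~$\mathbb N$, and the displayed equation shows $F(g)\le g$.
The sequence $g\ge F(g)\ge F^2(g)\ge\cdots$ thus stabilizes in a solution
of~(C2) on the region.

\emph{Uniqueness.} By soundness, two certificates agree on~$\win$. Suppose that
their values $\val$ and $\val'$ differ, say $\Delta=\max(\val-\val')>0$. Let $U$
be the set of vertices where this maximum is attained. Take $v\in U$ and let
$\sigma=\win(v)$. Among the successors in $\win^{-1}(\sigma)$, choose $u$ with
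minimal $\val'(u)$ if $\sigma$ owns~$v$, and with maximal $\val(u)$ otherwise.
Since $\val(v)>0$, in both cases (C2) gives
\[
\val(v)\le\cost_\sigma(v)+\val(u)
\qquad\text{and}\qquad
\val'(v)\ge\cost_\sigma(v)+\val'(u).
\]
Subtracting yields $\Delta\le\val(u)-\val'(u)\le\Delta$. Thus $u\in U$, and both
inequalities are equalities. Repeating this step, we find a simple cycle on
which $\win$ is constantly~$\sigma$ and every edge $(v,u)$ satisfies
$\val(v)=\cost_\sigma(v)+\val(u)$. Its $\sigma$-cost is zero, which
contradicts~$(*)$.\qed
\end{proof}

\begin{lemma}\label{lem:dfs}
There is a nondeterministic machine that, given an alternating parity
automaton~$\mathcal A$ and a number~$k$, works in space polynomial in
$|\mathcal A|$ and~$k$ and has exactly as many accepting runs as there are
$k$-trees accepted by~$\mathcal A$. The same holds for complete $k$-trees.
\end{lemma}

\begin{proof}
For every tree~$\mathcal S$ of height at most~$k$, the game
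$\mathcal S\times\mathcal A$ has at most $n=(k+1)|\Upsilon|^k|Q|$ vertices, and
its priorities are at most $d=|Q|$. We use these $n$ and $d$ for all such trees.
The \emph{table} of a node~$v$ lists $\win(v,q)$ and $\val(v,q)$ for all
$q\in Q$. It takes $O(|Q|^2\log (2n))$ bits, which is polynomial in
$|\mathcal A|$ and~$k$.

The machine calls the following recursive procedure on the root. During the call
for a node~$v$, the stack holds one frame for each ancestor of~$v$.
\begin{enumerate}
\item Guess the label $o(v)$ and a table for~$v$, and store both in the frame
of~$v$.
\item If $|v|=k$, then $v$ is a leaf. Otherwise, guess whether $v$ is a leaf.
(For complete trees, $v$ is an inner node in this case.)
\item For each $e\in\Upsilon$, in a fixed order, store the table of $\tau(v,e)$
in the frame of~$v$. If $v$ is an inner node, this table is returned by a
recursive call for~$ve$. If $v$ is a leaf, guess the ancestor $\tau(v,e)$ and
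copy the table from its frame.
\item Check (C1) and (C2) at $(v,q)$ for all $q\in Q$, and reject if a check
fails. Otherwise, return the table of~$v$ and discard the frame.
\end{enumerate}
The checks in Step~4 are possible, since all successors of $(v,q)$ belong to~$v$
or to one of the nodes $\tau(v,e)$. Each guess is made by writing down a bit
string and rejecting unless it is the unique code of an admissible option. The
machine accepts if the call for the root returns a table with
$\win(\varepsilon,q_\iota)=0$ and some node of depth~$k$ has been visited.

All runs halt. The stack holds at most $k+1$ frames with at most $|\Upsilon|+1$
tables each, which gives the space bound. The label, the table, and the outgoing
edges of each node are guessed exactly once. Therefore, the accepting runs
correspond bijectively to the pairs of a $k$-tree~$\mathcal S$ and a certificate
of $\mathcal S\times\mathcal A$ with $\win(\varepsilon,q_\iota)=0$. By
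Lemma~\ref{lem:cert}, there is exactly one such pair for each accepted tree and
none for any other tree.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:strip} and~\ref{lem:encode} yield hardness for LTL and CTL, and
thus for CTL$^*$. The CTL formula uses only the temporal operators $\AX$
and~$\AG$. Writing $\nu Z.(\chi\wedge\AX\,Z)$ for $\AG\,\chi$ gives hardness for
the $\mu$-calculus.

For membership, deterministically construct the automaton~$\mathcal A$ of
Proposition~\ref{prop:aut} and run the machine of Lemma~\ref{lem:dfs}. Both
$|\mathcal A|$ and $k$ are at most exponential in the length of the input, so
exponential space suffices.\qed
\end{proof}

Together with Proposition~\ref{prop:classes}, we obtain the following.

\begin{corollary}\label{cor}
For the logics of Theorem~\ref{thm:main} and binary bounds, the number of
$k$-tree-models is computable in deterministic doubly-exponential time, and
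deciding whether it is positive is $\expspace$-complete. In particular, the
counting problem is not $\sTET$-hard unless $\expspace$ equals nondeterministic
doubly-exponential time.
\end{corollary}

For LTL, the assumption that $I$ and $O$ are nonempty is necessary for hardness.
If $O=\emptyset$, then a model exists if and only if the formula is valid. If
$I=\emptyset$, then $k$-tree-models are word-models of length $k+1$. In both
cases, existence is decidable in $\pspace$~\cite{SC85,TZ18}, which is strictly
contained in $\expspace$.

\subsection{The Case of a Fixed Formula}

The machine of Lemma~\ref{lem:dfs} remembers every ancestor individually. For
LTL, it suffices to remember how many ancestors there are of each of finitely
many types. The types consist of transition profiles of a B\"uchi
automaton~\cite{SVW87}, and M\"obius inversion~\cite{Rota64} takes over the role
of the unique certificate.

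\begin{theorem}\label{thm:fixed}
Fix $\AP$ and an LTL formula~$\varphi$. The number of $k$-tree-models
of~$\varphi$ can be computed with a number of integer additions, subtractions,
and multiplications that is polynomial in~$k$, and in total time
$|\Upsilon|^k\cdot\mathrm{poly}(k)$.
\end{theorem}

The time bound is optimal up to the polynomial factor, since for a tautology and
$k\ge1$ the result has at least $|\Upsilon|^k$ bits.

\begin{proof}
Let $(Q,q_\iota,\delta,F)$ be a nondeterministic B\"uchi automaton
for~$\neg\varphi$. Turn $\{0,1,2\}$ into a semiring with $x+y=\max\{x,y\}$,
where $x\cdot y$ is $0$ if a factor is~$0$ and $\max\{x,y\}$ otherwise. Let
$\Mat$ be the finite semiring of $Q\times Q$ matrices over it, with
unit~$\mathbf 1$. Under the entrywise order, $\Mat$ is a lattice whose join is
the addition. Let $X^*=\sum_{j\ge0}X^j$.

For $a\subseteq\AP$, let the entry $H(a)[q,q']$ be $0$ if
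$q'\notin\delta(q,a)$, let it be $2$ if $q'\in\delta(q,a)\cap F$, and let it be
$1$ otherwise. In a tree, the edge $(v,e)$ has the weight
$H_{v,e}=H(o(v)\cup e)$. The weight of a finite path is the product of its edge
weights, and the weight of a set of paths is the sum of their weights. So an
entry is nonzero if the automaton has a corresponding run along one of the
paths, and it is~$2$ if some such run enters~$F$.

\smallskip\noindent\emph{Model checking by local equations.}
Consider the paths that start in a node~$v$ and stay in its subtree. Let
$\Loop(v)$ be the weight of those that end in~$v$. Let $\Ret(v)$ be the weight
of the nonempty ones that end with their first return to~$v$. For a
descendant~$u$ of~$v$, let $\Down(v,u)$ be the weight of those that end in~$u$
and never return to~$v$. The subtree of~$ue$ can only be entered through the
edge $(u,e)$. Splitting paths at their visits to~$v$, at their last visit
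to~$u$, and at their last edge, respectively, gives
\begin{align}
\Loop(v)&=\Ret(v)^*,\label{eq:loop}\\
\Down(v,v)&=\mathbf 1,\qquad
\Down(v,ue)=\Down(v,u)\,H_{u,e}\,\Loop(ue),\label{eq:down}\\
\Ret(v)&=\sum_{\text{back-edges $(u,e)$ with target $v$}}\Down(v,u)\,H_{u,e}.
\label{eq:ret}
\end{align}
Let $x_v$ be row $q_\iota$ of $\Loop(\varepsilon)\Down(\varepsilon,v)$. Its
nonzero entries are the automaton states with which $v$ can be reached. Call $v$
\emph{safe} if there is no~$q$ with $x_v[q]\neq0$ and $\Loop(v)[q,q]=2$.

The tree is a model of~$\varphi$ if and only if all its nodes are safe. Indeed,
an unsafe node yields a lasso with an accepting run. Conversely, take a path
with an accepting run, and let $v$ be a node of minimal depth that is visited
infinitely often. The path eventually stays in the subtree of~$v$, and some
state~$q$ occurs infinitely often at~$v$. This state shows that $v$ is unsafe.

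\smallskip\noindent\emph{Decoupling the back-edges.}
Let $\mathbf X=(X_v)_v$ assign a matrix to every node. Define
$\Down_{\mathbf X}$, $\Ret_{\mathbf X}$, and $\mathbf X$-safety as above, but
with $X_v^*$ in place of $\Loop(v)$. The matrix $\Ret_{\mathbf X}(v)$ depends on
$\mathbf X$ only through the proper descendants of~$v$. By induction from the
leaves and \eqref{eq:loop}--\eqref{eq:ret}, the equations
$\Ret_{\mathbf X}(v)=X_v$ thus have the unique solution $X_v=\Ret(v)$.

Let $\mu$ be the M\"obius function of the lattice~$\Mat$, and let $[\cdot]$ be
the truth value of a statement. For all $X',X\in\Mat$, we have the integer
identity
\[
[X'=X]=\sum_{Y\le X}\mu(Y,X)\,[X'\le Y].
\]
We apply it at each node with $X'=\Ret_{\mathbf X}(v)$. A join lies below~$Y$ if
and only if all its terms do. Hence, the truth value of ``the tree is a model
of~$\varphi$'' equals
\begin{equation}\label{eq:sum}
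\sum_{\mathbf Y\le\mathbf X}\ \prod_v\mu(Y_v,X_v)\,[v\text{ is $\mathbf X$-safe}]
\prod_{\substack{\text{back-edges }(u,e)\\ \text{with target }v}}
\big[\Down_{\mathbf X}(v,u)H_{u,e}\le Y_v\big].
\end{equation}
The matrices $\Down_{\mathbf X}$ and $\mathbf X$-safety do not depend on the
targets of the back-edges. So, when we sum \eqref{eq:sum} over all trees, the
targets can be chosen independently of each other.

\smallskip\noindent\emph{The recurrence.}
For a multiset~$N$ of pairs $(D,Y)\in\Mat^2$, let $NX$ be obtained by
multiplying all first components by~$X$ from the right. For $h\ge0$ and a row
vector~$x$, define
\begin{multline*}
Z(h,x,N)=\sum_{a,X,Y}\mu(Y,X)\Big(
\prod_{e\in\Upsilon}\big|\{(D,Y')\in N'\mid D\,H(a\cup e)\le Y'\}\big|\\
+[h>0]\prod_{e\in\Upsilon}Z\big(h-1,\ xX^*H(a\cup e),\ N'H(a\cup e)\big)\Big).
\end{multline*}
Here, $N'$ is $NX^*$ with one copy of $(\mathbf 1,Y)$ added, and pairs are
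counted with multiplicity. The sum ranges over all $a\subseteq O$ and $Y\le X$
for which no~$q$ satisfies both $(xX^*)[q]\neq0$ and $X^*[q,q]=2$.

The recurrence chooses the label~$a$ and the matrices $X_u,Y_u$ of a node~$u$,
and then makes $u$ a leaf or an inner node. By~\eqref{eq:down}, the vector
$xX^*$ is the vector $x_u$ computed from~$\mathbf X$, and $N'$ contains the pair
$(\Down_{\mathbf X}(v,u),Y_v)$ for every ancestor~$v$ of~$u$. By induction
on~$h$ and distributivity, $Z(h,x,N)$ therefore sums the factors
of~\eqref{eq:sum} that belong to the subtree of~$u$, over all choices of such a
subtree of height at most~$h$, including its labels, matrices, and back-edges.

Let $x_\iota$ be row $q_\iota$ of~$\mathbf 1$. Then $Z(k,x_\iota,\emptyset)$ is
the number of tree-models of height at most~$k$. For $k\ge1$, subtracting
$Z(k-1,x_\iota,\emptyset)$ gives the number of $k$-tree-models.

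Only multisets of size at most~$k$ occur as arguments. So we need at most
$3^{|Q|}(k+1)^{|\Mat|^2+1}$ values of~$Z$, and each is obtained from earlier
ones by a constant number of arithmetic operations. By induction on~$h$, these
values have $O\big((h+1)|\Upsilon|^h\log(k+2)\big)$ bits. The time bound follows
by quasi-linear integer multiplication~\cite{SS71}.\qed
\end{proof}

\section{Counting Graph-Models}

In this section, we match the upper bound of~\cite{TZ18} for graph-models and
unary bounds. The labels of a model hold a witness, and the quantification over
all input sequences simulates the oracle. The simulation is the one of Sistla and
Clarke~\cite{SC85}, with configurations written on a single proposition as
in~\cite{DS02}.

\begin{theorem}\label{thm:graph}
Fix nonempty sets $I$ and $O$. Computing the number of $k$-graph-models
of~$\varphi$ from an LTL formula~$\varphi$ and a unary bound~$k$ is
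$\soPS$-complete. Hardness holds for safety formulas.
\end{theorem}

\begin{proof}
We begin with hardness. Let $f\in\soPS$. There are a polynomial $l=l(|w|)$ and a
deterministic one-tape polynomial space machine~$\mathcal D$ such that $f(w)$ is
the number of words $y\in\{0,1\}^l$ for which $\mathcal D$ accepts $(w,y)$.
Namely, $\mathcal D$ simulates the oracle machine with the choices~$y$, answers
the queries itself, and rejects if an unused bit of~$y$ is nonzero.

Pick $\inp\in I$ and $\outp\in O$, let $k=l+2$, and let
\[
\fm{Shape}=\X^l\neg\outp\ \wedge\ \X^{l+1}\G\,\outp\ \wedge\
\G\bigwedge_{p\in O\setminus\{\outp\}}\neg p.
\]
Consider a $k$-graph-model of $\fm{Shape}$. If a state is reached at time
$j\le l$, then on every path from it the last position without $\outp$ is
$l-j$ steps away. If it is reached later, there is no such position. So the sets
of states reached at the times $0,\dots,l$ and at times greater than~$l$ are
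$k$ nonempty, pairwise disjoint sets, and each of them is a singleton. Hence,
the $k$-graph-models of $\fm{Shape}$ are exactly the pairwise non-isomorphic
chains $\mathcal S_y$, for $y\in\{0,1\}^l$, that ignore their inputs and produce
the values $y\,0\,1^\omega$ on~$\outp$.

Encode the configurations of~$\mathcal D$ by bit strings $z_1\cdots z_h$ of
polynomial length, with a constant number of bits per cell. We write them on the
proposition~$\inp$ as blocks $111\,0\,z_1\,0\cdots z_h\,0$, and define the
following formulas.
\begin{itemize}
\item $\fm{Start}=\inp\wedge\X\inp\wedge\X^2\inp$. Within a block, it holds
exactly at the first position.
\item $\fm{Init}$ says that the block of the initial configuration on $(w,y)$
begins at the current position. It reads the bit $y_j$ as $\X^j\outp$.
\item $\fm{Step}$ says that the current block holds a non-halting configuration
and is followed by the block of its successor.
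\item $\fm{Rej}$ says that the current block holds a rejecting configuration.
\end{itemize}
Each cell of a successor configuration is a function of three cells. Therefore,
all four formulas are polynomial-size Boolean combinations of propositions under
next-operators. Let
\[
\fm{Reject}=\fm{Init}\wedge
\big((\fm{Start}\to\fm{Step})\U(\fm{Start}\wedge\fm{Rej})\big).
\]
If $\mathcal D$ rejects $(w,y)$, then supplying its run as input yields a trace
of~$\mathcal S_y$ that satisfies $\fm{Reject}$. Conversely, suppose that a trace
of $\mathcal S_y$ satisfies $\fm{Reject}$, with the until fulfilled at
position~$t$. By induction, the values of $\inp$ spell the run of~$\mathcal D$
on $(w,y)$ up to and including the block that contains~$t$. This block begins
at~$t$, so the run is rejecting.

Thus, $\fm{Shape}\wedge\neg\fm{Reject}$ has exactly $f(w)$ $k$-graph-models. Its
negation normal form uses only the temporal operators next and release, so it is
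a safety formula.

The upper bound is the one from~\cite{TZ18}. Guess a transition system on the
states $1,\dots,k$, which has polynomial size. Then ask the oracle whether it is
a model of~$\varphi$ and has the lexicographically least description in its
isomorphism class. Both properties are decidable in polynomial space.\qed
\end{proof}

The upper bound needs the restriction on~$I$. If $I$ is part of the input, then
a tautology has doubly-exponentially many $2$-graph-models, which exceeds every
function in~$\soPS$.

\section{Discussion}

With Theorems~\ref{thm:main} and~\ref{thm:graph}, each of the six counting
problems of Torfah and Zimmermann is complete for a counting class under
parsimonious reductions. For tree-models and binary bounds, their lower bound
turns out to be the exact complexity. It is the same for all logics from
invariants with next-operators up to CTL$^*$, and for the $\mu$-calculus. For
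graph-models and unary bounds, their upper bound is the exact complexity.

Two questions remain for fixed formulas. The degree of the polynomial in
Theorem~\ref{thm:fixed} is doubly-exponential in the length of~$\varphi$. So the
theorem covers all of LTL, but does not match the linear dependence on the bound
reported in~\cite{FT14} for safety formulas. We do not know whether the degree
can be made independent of~$\varphi$. We also do not know whether the theorem
extends to the $\mu$-calculus, as its proof relies on all choices in the model
checking game being made by one player.

\appendix
\section{Appendix}

\subsection{The CTL Formula of Lemma~\ref{lem:encode}}

Let $\fm{none}$ say that the current input is~$\emptyset$, let $\fm{one}$ say
that it is $\{\inp\}$, and abbreviate $\fm{none}\to\AX\,\chi$ by $\mathsf N\chi$.
The formulas
\begin{align*}
[D_0]\chi&=\mathsf N^B\chi,\\
[D_1]\chi&=\mathsf N^{B-1}(\fm{one}\to\AX\,\chi),\\
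[D_2]\chi&=\bigwedge_{j<B-1}\mathsf N^j(\neg\fm{none}\to\AX^{B-j}\chi)
\ \wedge\ \mathsf N^{B-1}(\neg\fm{none}\wedge\neg\fm{one}\to\AX\,\chi)
\end{align*}
have polynomial size. Each $[D]\chi$ says that $\chi$ holds after $B$ steps on
every path whose first $B$ inputs lie in~$D$.

The formulas $\fm{Start}$, $\fm{Init}$, $\fm{Block}$, $\gamma$, and $\gamma'$ are
Boolean combinations of the formulas $\X^j\outp$ with $j<B$. Let $\hat\chi$ be
obtained from such a combination~$\chi$ by replacing each $\X^j\outp$ with
$\AX^j\outp$, and let
\[
\fm{Agree}=\bigwedge_{j<B}(\AX^j\outp\vee\AX^j\neg\outp).
\]
At a vertex that satisfies $\fm{Agree}$, the formula $\hat\chi$ has the same
truth value as $\chi$ has on any path from that vertex. Define
\begin{multline*}
\psi=\widehat{\fm{Start}}\wedge\widehat{\fm{Init}}\wedge
\AG\Big[\bigwedge_{p\in O\setminus\{\outp\}}\neg p\ \wedge\\
\Big(\widehat{\fm{Start}}\to\fm{Agree}\wedge\widehat{\fm{Block}}\wedge
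\AX^B\widehat{\fm{Start}}\wedge
\bigwedge_{(\gamma,D,\gamma')}\big(\hat\gamma\to[D]\widehat{\gamma'}\big)\Big)\Big].
\end{multline*}

In a model of~$\psi$, the formulas $\widehat{\fm{Start}}$ and $\fm{Agree}$ hold
at the positions $0,B,2B,\dots$ of every initial path. Hence the trace consists
of blocks, begins with an initial record, and satisfies all clauses. So every
model of~$\psi$ is a model of~$\varphi$.

Conversely, consider a $k$-tree-model of~$\varphi$. By the proof of
Lemma~\ref{lem:encode}, $\fm{Agree}$ holds at all block nodes, and $B$~steps
from a block node always lead to a block node. At every other node,
$\fm{Start}$ fails on all paths, and so $\widehat{\fm{Start}}$ fails as well. As
all traces are good, the tree satisfies~$\psi$.\qed

\end{document}
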